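\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ot}{\otimes}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bV}{\overline{V}}
\newcommand{\bE}{\overline{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
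\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\slk}{sl}

\title[Quantum groups and (transverse) Markov traces]{Levi subalgebras and the classification of (transverse) Markov traces for quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a finite-dimensional simple module over the quantum group of a simple Lie algebra. We find all the Markov traces, classical or transverse, on the quotients of the braid group algebras defined by the $R$-matrix of $V$ (for $q$ transcendental) and on the centralizer algebras of $V$ (for $q$ not a root of unity). They are the combinations of quantum traces of Levi subalgebras, attached to the faces of the weight polytope of $V$. We also show that the transverse Markov traces on the Links--Gould algebras form a space of dimension six.
\end{abstract}

\maketitle
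\tableofcontents

\section*{Introduction}

By the theorems of Alexander and Markov, an invariant of oriented links can be viewed as a sequence of class functions on the braid groups $B_n$ compatible with positive and negative stabilization. If only positive stabilization is taken into account, one gets instead an invariant of transverse links in the standard contact three-sphere \cite{Ben,OS,Wri}. When such a sequence factors through a tower of algebras, it is called a classical, respectively transverse, Markov trace on this tower. The basic problem about a tower, going back to Jones \cite{Jon}, is to find all the Markov traces that it carries.\\

This problem has been solved one tower at a time. For classical traces, the Hecke algebras were treated by Ocneanu (see \cite{Jon}) and the Birman--Murakami--Wenzl algebras in \cite{BW,Mur,MW2}. The Links--Gould polynomial is, up to a scalar, the only link invariant which factors through the Links--Gould algebras and vanishes on split links \cite{MW1,GHK}. For transverse traces, the hope is to find invariants which are \emph{effective}, that is, not determined by the topological type and the self-linking number. Cubic quotients were studied with this aim \cite{BF,Ore}. Poulain d'Andecy, Thiel and Wagner \cite{PTW} classified the transverse Markov traces on the Hecke and BMW algebras, found none to be effective, and left open the case of the Links--Gould algebras. These classifications all rest on a presentation of the algebras and on an inductive basis or spanning set.\\

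The main source of towers is the theory of quantum groups. Let $\fg$ be a complex simple Lie algebra, with simple roots $(\alpha_i)_{i\in I}$, and let $V$ be the finite-dimensional simple $U_q(\fg)$-module of highest weight $\lambda\neq0$. The $R$-matrix makes $B_n$ act on $V^{\ot n}$. We denote by $E_n$ the image of the group algebra of $B_n$, so that
\[E_n\subset Z_n=\End_{U_q(\fg)}(V^{\ot n}).\]
The two algebras agree in some cases \cite{LZ}, but not in general. The quantum trace is a Markov trace on both towers \cite{Tur,RT}. Our purpose is to find all the other ones, for all $\fg$ and $V$ at once.\\

For $J\subset I$, the highest weight vector of $V$ generates a simple module $V_J$ over the Levi subalgebra of type $J$. Let $\theta_J$ be its twist and $RT_J$ its Reshetikhin--Turaev invariant of unframed links. For a braid $\beta\in B_n$ with writhe $w(\beta)$ and closure $\widehat\beta$, set
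\[\tau^J_n(\beta)=\theta_J^{\,\slk(\beta)}RT_J(\widehat\beta),\qquad\text{where }\slk(\beta)=w(\beta)-n\]
is the self-linking number. This extends to a transverse Markov trace on $(Z_n)_{n\geq1}$. The subset $J$ is \emph{admissible} if each of its connected components in the Dynkin diagram contains a vertex $i$ with $(\lambda,\alpha_i)\neq0$. Admissible subsets, including the empty one, label the orbits of the Weyl group on the non-empty faces of the weight polytope of $V$ \cite{Vin}. We call two of them \emph{equivalent} if some bijection between them preserves the numbers $(\alpha_i,\alpha_j)$ and $(\lambda,\alpha_i)$.

\begin{thm*}
Let $\fg$ and $V$ be as above.
\begin{enumerate}
\item If $q$ is transcendental, the space of transverse Markov traces on $(E_n)_{n\geq1}$ has as a basis the traces $\tau^J$, where $J$ runs over the admissible subsets up to equivalence.
\item If $q$ is not a root of unity, the space of transverse Markov traces on $(Z_n)_{n\geq1}$ has as a basis the traces $\tau^J$, where $J$ runs over all admissible subsets.
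\end{enumerate}
\end{thm*}

No multiplicativity, positivity or compatibility with the inclusions is required of the traces. The classification of classical Markov traces follows at once. In particular the quantum trace is, up to a scalar, the only one with its stabilization parameter, which extends Ocneanu's uniqueness theorem to every $\fg$ and $V$. It also follows that none of these towers carries an effective transverse invariant. This is not a formal consequence of the theorem of Fuchs and Tabachnikov on finite type invariants \cite{FT}, because a trace could a priori have poles at $q=1$ whose order grows with $n$. Roots of unity are not treated here, and for $E_n$ neither are the other algebraic values of $q$.\\

The same ideas settle the case left open in \cite{PTW}. We write $LG$ for the Links--Gould polynomial, in the variables $t_0,t_1$, and $\Delta$ for the Alexander--Conway polynomial.

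\begin{thm*}
The space of transverse Markov traces on the Links--Gould algebras has dimension six, with basis
\[LG,\qquad t_0^{\slk/2}\Delta(t_0),\qquad t_1^{\slk/2}\Delta(t_1),\qquad t_0^{\slk},\qquad t_1^{\slk},\qquad(-1)^{\slk}.\]
\end{thm*}

The proof of the first theorem uses no presentation of the algebras. A trace is given by its values on minimal idempotents, and we make two observations about these values. Deep inside a face of the polytope, the tower behaves as if it contained the dual of $V_J$. Every element is then a combination of positive stabilizations, and the trace is determined there up to a scalar. Next, a cabled stabilization expresses the value on an idempotent $e$ through the values on the summands of $e\ot e$. By repeating this, one moves from any interior point of a face to its deep part. The last assertion is proved at $q=1$, by applying the Nullstellensatz to a monoid of matrices commuting with the Casimir tensor.\\

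Several ingredients have antecedents. The monoid comes from a classical limit of the construction of \cite{FRT}, and the link between faces and idempotents is familiar for reductive monoids \cite{Ren}. Lemma \ref{lem-casimir} is a variant of Faulkner's description of inner ideals \cite{Fau}. Our use of duality generalizes that of the cup-cap generators of the BMW algebra in \cite{PTW}. Finally, the weight polytope also governs a different problem, the description of the positive traces compatible with the inclusions; see \cite{LT} and the work of Handelman discussed there.\\

Section 1 introduces the algebras and proves the decomposition which replaces an inductive basis. Section 2 constructs the classical Markov traces attached to Levi subalgebras. Section 3 contains the classification of transverse Markov traces, first for quantum groups and then for the Links--Gould algebras.

\section{The $R$-matrix and centralizer algebras}

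We normalize the invariant form of $\fg$ so that short roots have square length $2$, and choose $D\geq1$ such that the scalar products of weights lie in $\frac1D\Z$. Fix a field $\K$ of characteristic zero and an element $q^{1/D}\in\K^\times$ which is not a root of unity. We refer to \cite{CP,Jan} for quantum groups.

\subsection{The two towers}

The finite-dimensional $U_q(\fg)$-modules of type $1$ form a semisimple ribbon category. Its simple objects $V(\nu)$ are absolutely simple and have the same characters as for $\fg$. The braiding $c$ is the composition of the flip with
\begin{equation}\label{eq-R}
R=q^{(\mathrm{wt},\mathrm{wt})}\sum_{\gamma\geq0}\Theta_\gamma,\qquad\Theta_0=1,\quad\Theta_\gamma\in U^+_\gamma\ot U^-_{-\gamma}.
\end{equation}
Let $V=V(\lambda)$ and $g=c_{V,V}$, and let $g_i$ be $g$ acting on the factors $i$ and $i+1$ of $V^{\ot n}$. Then $E_n$ is the subalgebra of $Z_n$ generated by $g_1^{\pm1},\dots,g_{n-1}^{\pm1}$.

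We write $A_n$ for either $E_n$ or $Z_n$, and identify $u\in A_n$ with $u\ot1\in A_{n+1}$. We have $A_m\ot A_n\subset A_{m+n}$. The braiding $c_{m,n}$ of $V^{\ot m}$ with $V^{\ot n}$ lies in $E_{m+n}$ and satisfies
\begin{equation}\label{eq-nat}
c_{m,n}(u\ot v)=(v\ot u)c_{m,n}\qquad\text{for }u\in A_m,\ v\in A_n.
\end{equation}
The full twist $(g_1\cdots g_{n-1})^n$ is proportional to the twist of $V^{\ot n}$, so it is central in $A_n$.

\subsection{Faces and Levi subalgebras}

For $J\subset I$, let $\fl_J\subset\fg$ be the standard Levi subalgebra of type $J$, containing the whole Cartan subalgebra. Let $\rho_J$ be the half-sum of its positive roots and $Q_J^+=\sum_{j\in J}\Z_{\geq0}\alpha_j$. The finite-dimensional weight modules over the corresponding subalgebra $U_J\subset U_q(\fg)$ again form a semisimple ribbon category, with the same characters as for $\fl_J$. Its braiding is given by the terms of \eqref{eq-R} with $\gamma\in Q_J^+$.

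The sum $V_J(\nu)$ of the weight spaces of $V(\nu)$ with weights in $\nu-Q_J^+$ is the simple $U_J$-module of highest weight $\nu$. We set $V_J=V_J(\lambda)$. Its twist is $\theta_J=q^{(\lambda,\lambda+2\rho_J)}$. Removing from $J$ a connected component orthogonal to $\lambda$ does not change $V_J$, so each of these subspaces comes from an admissible subset.

\begin{lem}\label{lem-face}
The subspace $V_J^{\ot n}$ is stable under $Z_n$, and restriction is a surjection
\[Z_n\to\End_{U_J}(V_J^{\ot n}),\qquad u\mapsto u|_J,\]
which sends $g$ to the braiding of the $U_J$-module $V_J$. If $e\in Z_n$ is an idempotent with image $V(\nu)$, then $e|_J$ has image $V_J(\nu)$ if $\nu\in n\lambda-Q_J^+$, and is zero otherwise.
\end{lem}

\begin{proof}
The space $V_J^{\ot n}$ is the sum of the weight spaces of $V^{\ot n}$ with weights in $n\lambda-Q_J^+$. So if $V^{\ot n}=\bigoplus_\nu V(\nu)\ot M_\nu$, then $V_J^{\ot n}$ is the sum of the $V_J(\nu)\ot M_\nu$ with $\nu\in n\lambda-Q_J^+$. This gives everything except the assertion on $g$, which holds because $U^+_\gamma V_J=0$ for $\gamma\notin Q_J^+$.
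\end{proof}

\subsection{Destabilizable idempotents}

Traces on the Hecke algebras are computed from the equality $H_{n+1}=H_n+H_ng_nH_n$. Our substitute for it holds only after cutting by suitable idempotents.

\begin{nota}
For idempotents $f$ and $p$, we write $f\leq p$ if $f=pfp$. If $p\in A_n$ is an idempotent, a \emph{descendant} of $p$ is a minimal idempotent of some $A_m$, $m\geq n$, which lies in the two-sided ideal of $A_m$ generated by $p$. An idempotent $f\in A_m$ is \emph{$J$-destabilizable} if
\begin{equation}\label{eq-destab}
(fA_{m+1}f)|_J=(fA_m\,g_m\,A_mf)|_J .
\end{equation}
Here and below, a product of subspaces means the linear span of the products. Property \eqref{eq-destab} passes to conjugates of $f$ and to smaller idempotents. It is trivial if $f|_J=0$.
\end{nota}

\emph{Until Theorem \ref{thm-main}, statements about $E_n$ are made for $\K=\C((h))$ and $q=\exp(h)$.} The rest of this section is devoted to the following result.

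\begin{prop}\label{prop-key}
Each $A_n$ is a product of matrix algebras over $\K$. Let $J\subset I$, and let $e\in A_n$ be a minimal idempotent such that $e|_{J'}=0$ whenever $V_{J'}\subsetneq V_J$. Then, for $N$ large enough, all the descendants of $e^{\ot N}$ are $J$-destabilizable.
\end{prop}

The source of Property \eqref{eq-destab} is the next lemma.

\begin{lem}\label{lem-dual}
Let $W,X,Y,T$ be objects of a rigid braided category, such that $Y\ot W^*$ is a direct summand of $T$. Then any morphism $\varphi:X\ot W\to Y\ot W$ can be written
\[\varphi=(b\ot1_W)(1_T\ot c_{W,W})(a\ot1_W),\]
with $a:X\to T\ot W$ and $b:T\ot W\to Y$.
\end{lem}

\begin{proof}
We may assume that $T=Y\ot W^*$. With $\ev:W^*\ot W\to\mathbf1$ and $\coev:\mathbf1\to W\ot W^*$, set
\[b=1_Y\ot\ev,\qquad a=(1_Y\ot c_{W,W^*})(\varphi\ot1_{W^*})(1_X\ot\coev).\]
Naturality of the braiding gives $(\ev\ot1_W)(1_{W^*}\ot c_{W,W})(c_{W,W^*}\ot1_W)=1_W\ot\ev$. The composition in the statement is therefore
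\[(1_{Y\ot W}\ot\ev)(\varphi\ot1_{W^*\ot W})(1_X\ot\coev\ot1_W)=\varphi.\qedhere\]
\end{proof}

\subsection{The classical limit}

In this subsection we work over $\C$. Let $\bV$ be the simple $\fg$-module of highest weight $\lambda$, and define $\bV_J\subset\bV$ as above. Let $L_J$ be the connected subgroup with Lie algebra $\fl_J$ in the simply connected group of $\fg$. The Casimir tensor $\Omega\in\fg\ot\fg$ acts on $\bV_J\ot\bV_J$ as $\sum_ax_a\ot x^a$, where $(x_a)$ and $(x^a)$ are dual bases of $\fl_J$. Indeed the positive root vectors outside $\fl_J$ kill $\bV_J$.

\begin{lem}\label{lem-casimir}
Let $X\subset\bV_J$ be a non-zero subspace with $\Omega(X\ot X)\subset X\ot X$. Then $X=\gamma\bV_{J'}$ for some $\gamma\in L_J$ and $J'\subset J$.
\end{lem}

\begin{proof}
Let $\fp$ be the stabilizer of $X$ in $\fl_J$. Its orthogonal $\fp^\perp$ in $\fl_J$ is spanned by the elements $\sum_a\phi(x_av)x^a$, where $v\in X$ and $\phi$ is a linear form vanishing on $X$. Such an element sends $v'\in X$ to $(\phi\ot1)\Omega(v\ot v')=0$. Hence $\fp^\perp$ kills $X$, and in particular $\fp^\perp\subset\fp$.

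Since $\fp$ is the Lie algebra of an algebraic subgroup, it is the sum of the Lie algebra $\fu$ of the unipotent radical and of the Lie algebra of a reductive subgroup. The Killing form of $\fg$ vanishes on $\fu\times\fp$. It is non-degenerate on the reductive part, being negative definite on a compact form. Thus $\fu=\fp\cap\fp^\perp=\fp^\perp$.

After translating $X$ by an element of $L_J$, we may assume that $\fu$ lies in the nilradical of the standard Borel subalgebra of $\fl_J$. Then $\fp=\fu^\perp$ contains this Borel subalgebra, so it is a standard parabolic subalgebra, of type $J'$ say. The subspace of $\bV_J$ killed by $\fu$ is the simple $\fl_{J'}$-module $\bV_{J'}$, and $X$ is a non-zero submodule of it.
\end{proof}

Fix $J$, and set $W=\bV_J$ and $d=\dim W$. Let $\eps$ be the antisymmetrizing idempotent of $W^{\ot d}$, and let $s_m$ be the flip of the factors $m$ and $m+1$.

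\begin{prop}\label{prop-classical}
Let $P_n\subset\End_{\fl_J}(W^{\ot n})$, $n\geq1$, be semisimple subalgebras containing the permutations of the factors, such that $P_m\ot P_n\subset P_{m+n}$ and $\Omega\in P_2$.
\begin{enumerate}
\item Let $e\in P_n$ be an idempotent which vanishes on $\bV_{J'}^{\ot n}$ whenever $\bV_{J'}\subsetneq W$, and let $r\geq1$. For $N$ large enough, $e^{\ot N}$ lies in the two-sided ideal of $P_{nN}$ generated by $\eps^{\ot r}$.
\item There is $r\geq1$ such that $p=\eps^{\ot r}$ satisfies $pP_{m+1}p=pP_ms_mP_mp$ for all $m\geq rd$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mu$ be the generic endomorphism of $W$. Let $\cO=\bigoplus_n\cO_n$ be the quotient of the polynomial ring in the entries of $\mu$ by the entries of all the commutators $[\mu^{\ot n},u]$, with $n\geq1$ and $u\in P_n$. The product of an entry of $[\mu^{\ot n},u]$ with an entry of $\mu$ is an entry of $[\mu^{\ot(n+1)},u\ot1]$. So the relations in degree $n$ are spanned by those coming from $P_n$.

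Applying a linear form $\phi$ entrywise to $\mu^{\ot n}$ identifies the dual of the space of homogeneous polynomials of degree $n$ with the commutant of the permutations. It follows that
\begin{equation}\label{eq-commutant}
\phi\mapsto\phi(\mu^{\ot n})\ \text{ identifies $\cO_n^*$ with the commutant $P_n'$ of $P_n$ in $\End(W^{\ot n})$.}
\end{equation}
Write $\det=\det(\mu)\in\cO_d$. For $m\geq rd$, we have
\begin{equation}\label{eq-det}
\eps^{\ot r}\mu^{\ot m}={\det}^r\cdot\big(\eps^{\ot r}\ot\mu^{\ot(m-rd)}\big),
\end{equation}
so the entries of this matrix span ${\det}^r\cO_{m-rd}$.

$\bullet$ Proof of (1). Let $\mu_0$ be a complex point of $\cO$ with $\det(\mu_0)=0$. As $\mu_0\ot\mu_0$ commutes with $\Omega$, Lemma \ref{lem-casimir} shows that the image of $\mu_0$ is zero or of the form $\gamma\bV_{J'}$ with $\bV_{J'}\subsetneq W$. Since $e$ commutes with $\gamma^{\ot n}$, we get $e\mu_0^{\ot n}=0$. By the Nullstellensatz, the entries of $e\mu^{\ot n}$ are nilpotent modulo $\det$. So for $N$ large and $m=nN$, all the entries of $e^{\ot N}\mu^{\ot m}=(e\mu^{\ot n})^{\ot N}$ lie in ${\det}^r\cO_{m-rd}$.

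Let $z$ be the central idempotent of $P_m$ such that $(1-z)P_m$ is the ideal generated by $\eps^{\ot r}$. It lies in $P_m'$, so $z=\phi(\mu^{\ot m})$ for some $\phi\in\cO_m^*$. Since $\eps^{\ot r}z=0$, the form $\phi$ vanishes on ${\det}^r\cO_{m-rd}$. Hence $e^{\ot N}z=0$, as required.

$\bullet$ Proof of (2). The ring $\cO[{\det}^{-1}]$ is the coordinate ring of the subgroup scheme $G\subset GL(W)$ centralizing all the $P_n$. It is reduced, as we are in characteristic zero. Since $\cO$ is noetherian, the annihilators of the powers of $\det$ are constant from some exponent $k\geq1$ on. Then ${\det}^k\cO$ injects into $\cO[{\det}^{-1}]$.

We claim that $P_m$ contains every $u\in\End_G(W^{\ot m})$ such that $u=\eps^{\ot k}u\,\eps^{\ot k}$. Indeed, the entries of $[\mu^{\ot m},u]$ lie in ${\det}^k\cO$ by \eqref{eq-det}, and they vanish on $G$, so they are zero. By \eqref{eq-commutant}, $u$ commutes with $P_m'$, and the double commutant theorem gives $u\in P_m$.

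Now take $r=k+1$. Let $Y$ be the image of $p$ in $W^{\ot m}$, and $T$ the image of $\eps^{\ot k}$ in $W^{\ot(m-1)}$. Since $\Lambda^dW\ot W^*\cong\Lambda^{d-1}W$, the $G$-module $Y\ot W^*$ is a direct summand of $T$. By Lemma \ref{lem-dual} for $G$-modules, each element of $pP_{m+1}p$ is of the form $bs_ma$, for some $G$-morphisms $a:Y\to T\ot W$ and $b:T\ot W\to Y$. Both $Y$ and $T\ot W$ are summands of the image of $\eps^{\ot k}$ in $W^{\ot m}$. By the claim, $a\in P_mp$ and $b\in pP_m$.
\end{proof}

\subsection{Proof of the decomposition}\label{subsec-lift}

We now prove Proposition \ref{prop-key}, separately for the two towers.

\begin{proof}[Proof for $Z_n$]
The first assertion is clear. We may assume that $e|_J\neq0$. Let $V(\nu)$ be the image of $e$. Take $P_m=\End_{\fl_J}(W^{\ot m})$, and let $\bar e\in P_n$ be a projection onto a simple summand of highest weight $\nu$. If $V_{J'}\subsetneq V_J$, then $\nu\notin n\lambda-Q_{J'}^+$ by Lemma \ref{lem-face}, so $\bar e$ vanishes on $\bV_{J'}^{\ot n}$. Let $N$ be as in Proposition \ref{prop-classical}(1) with $r=1$.

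Let $f\in Z_m$ be a descendant of $e^{\ot N}$ with $f|_J\neq0$. The image $Y$ of $f|_J$ is a simple summand of $V_J(\nu)^{\ot N}\ot V_J^{\ot(m-nN)}$. By the choice of $N$, the $\fl_J$-module with the same character is a summand of $\Lambda^dW\ot W^{\ot(m-d)}$, so its tensor product with $W^*$ is a summand of $W^{\ot(m-1)}$. Comparing characters, $Y\ot V_J^*$ is a summand of $V_J^{\ot(m-1)}$. Now \eqref{eq-destab} follows from Lemma \ref{lem-dual} for $U_J$-modules and from Lemma \ref{lem-face}.
\end{proof}

\begin{proof}[Proof for $E_n$]
Let $V_h\subset V$ be the usual $\C[[h]]$-lattice, with $V_h/hV_h=\bV$. Let $E_{n,h}$ be the set of elements of $E_n$ preserving $V_h^{\ot n}$. It is a lattice in $E_n$, and by its definition $\bE_n=E_{n,h}/hE_{n,h}$ injects into $\End_\fg(\bV^{\ot n})$. Clearly $\bE_m\ot\bE_n\subset\bE_{m+n}$. The reductions of $g$ and of $(g^2-1)/2h$ are the flip and $\Omega$. So $\bE_n$ contains the permutations, and $\Omega\in\bE_2$.

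Let us check that $\bE_n$ is semisimple. The module $V_h$ and the operator $g$ are defined over $\mathbb{R}[[h]]$. The real form of $V_h$ carries a symmetric contravariant form, positive definite modulo $h$, whose tensor powers are again contravariant \cite[Chapter 9]{Jan}. The adjoint of $g$ is thus a morphism of modules. Let $v_+$ and $v_-$ be highest and lowest weight vectors. By the triangular shape of \eqref{eq-R}, both $g$ and its adjoint send $v_+\ot v_-$ to $q^{(\mathrm{wt}\,v_+,\mathrm{wt}\,v_-)}v_-\ot v_+$. As $v_+\ot v_-$ generates $V\ot V$, the operator $g$ is self-adjoint. Therefore $\bE_n$ is the complexification of a real algebra of operators stable under adjunction for a positive definite form, and it is semisimple.

Matrix units lift over $\C[[h]]$. So $E_{n,h}$ is a product of matrix algebras over $\C[[h]]$, and $E_n$ is a product of matrix algebras over $\K$. Each minimal idempotent of $E_n$ is conjugate to one in $E_{n,h}$, and it is enough to consider those. The reduction $\bar e$ of such an idempotent $e$ is minimal. For every $J'$, the idempotents $e|_{J'}$ and $\bar e|_{J'}$ have the same rank. Thus restriction kills the same blocks in $E_{n,h}$ and in $\bE_n$, and the reduction modulo $h$ of the algebra $E_{m,h}|_J$ is $P_m=\bE_m|_J$.

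Proposition \ref{prop-classical} applies to these algebras $P_m$ and to $\bar e|_J$. Choose $r$ as in (2), and then $N$ as in (1). Let $f\in E_{m,h}$ be a descendant of $e^{\ot N}$ with $f|_J\neq0$. Then $f_0=\bar f|_J$ is a minimal idempotent in the ideal of $P_m$ generated by $p=\eps^{\ot r}$, so it is conjugate to an idempotent $\leq p$. Hence $f_0P_{m+1}f_0=f_0P_ms_mP_mf_0$. This says that the inclusion
\[(fE_{m,h}\,g_m\,E_{m,h}f)|_J\subset(fE_{m+1,h}f)|_J\]
is surjective modulo $h$. By Nakayama's lemma it is an equality.
\end{proof}

\section{Classical Markov traces}

\subsection{Definition}

Let $a\in\K^\times$. A classical Markov trace with parameter $a$ is a family of linear forms $t_n:A_n\to\K$, $n\geq1$, such that
\[t_n(uv)=t_n(vu)\qquad\text{and}\qquad t_{n+1}(ug_n^{\pm1})=a^{\pm1}t_n(u)\qquad\text{for }u,v\in A_n.\]
It gives the link invariant $\widehat\beta\mapsto a^{-w(\beta)}t_n(\beta)$. It is multiplicative if $t_{m+n}(u\ot v)=t_m(u)t_n(v)$ for $u\in A_m$ and $v\in A_n$.

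\subsection{Markov traces and Levi subalgebras}

For $J\subset I$ and $u\in A_n$, let $t_n^J(u)$ be the quantum trace of $u|_J$ in the ribbon category of $U_J$-modules. By Lemma \ref{lem-face}, the partial quantum trace of $g^{\pm1}|_J$ is $\theta_J^{\pm1}$. So $t^J$ is a multiplicative classical Markov trace with parameter $\theta_J$. The associated link invariant is $RT_J$.

\begin{lem}\label{lem-nonzero}
For a minimal idempotent $e\in A_n$, we have $t_n^J(e)\neq0$ if and only if $e|_J\neq0$.
\end{lem}

\begin{proof}
Assume that $e|_J\neq0$. For $Z_n$, the number $t_n^J(e)$ is the quantum dimension of some $V_J(\nu)$. By Weyl's formula it is a quotient of products of quantum integers, which are non-zero since $q$ is not a root of unity. For $E_n$, we may assume that $e\in E_{n,h}$, and then $t_n^J(e)$ is congruent modulo $h$ to the rank of $e|_J$. The converse is obvious.
\end{proof}

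\section{Transverse Markov traces}

\subsection{Definition}

In this subsection, $(A_n)_{n\geq1}$ may be any tower of algebras with compatible morphisms from the braid groups. A transverse Markov trace is a family of linear forms $\tau_n:A_n\to\K$, $n\geq1$, such that
\[\tau_n(uv)=\tau_n(vu)\qquad\text{and}\qquad\tau_{n+1}(ug_nv)=\tau_n(uv)\qquad\text{for }u,v\in A_n.\]
In \cite{PTW} the second condition carries a factor $a$, which disappears when $\tau_n$ is multiplied by $a^{-n}$. In this way, classical Markov traces with parameter $a$ correspond to the transverse ones such that
\begin{equation}\label{eq-negative}
\tau_{n+1}(ug_n^{-1})=a^{-2}\tau_n(u)\qquad\text{for }u\in A_n.
\end{equation}
The traces of the introduction are $\tau_n^J=\theta_J^{-n}t_n^J$.

The next lemma says that the last $m$ strands may be stabilized together.

\begin{lem}\label{lem-cable}
Let $1\leq m\leq n$ and $r=n-m$. Set
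\[\delta=g_{r+1}\cdots g_{n-1},\qquad\beta_j=g_{r+j}\cdots g_{n+j-1},\qquad\gamma_k=\beta_k\cdots\beta_1.\]
Then $\gamma_kg_i=g_{i+k}\gamma_k$ for $r<i<n$, and every transverse Markov trace satisfies
\[\tau_{n+k}(u\gamma_k)=\tau_n(\delta^ku)\qquad\text{for }u\in A_n.\]
\end{lem}

\begin{proof}
The first formula follows from the braid relations $\beta_jg_i=g_{i+1}\beta_j$, for $r+j\leq i\leq n+j-2$. The generator $g_{n+k-1}$ occurs only once in $\gamma_k$, so
\begin{align*}
\tau_{n+k}(u\gamma_k)&=\tau_{n+k-1}(u\,g_{r+k}\cdots g_{n+k-2}\,\gamma_{k-1})\\
&=\tau_{n+k-1}(u\gamma_{k-1}\delta)=\tau_{n+k-1}(\delta u\gamma_{k-1}).
\end{align*}
We conclude by induction on $k$.
\end{proof}

\subsection{Transverse Markov traces on $R$-matrix and centralizer algebras}

We return to $A_n=E_n$ or $Z_n$. By Proposition \ref{prop-key}, a trace on $A_n$ is determined by its values on minimal idempotents, and it vanishes on a block as soon as it vanishes on one of its minimal idempotents.

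\subsubsection{Classification}

\begin{lem}\label{lem-double}
Let $\tau$ be a transverse Markov trace and $e\in A_n$ a minimal idempotent with $\tau_n(e)\neq0$. If $N$ is a power of $2$, there is a minimal idempotent $f\leq e^{\ot N}$ of $A_{nN}$ with $\tau_{nN}(f)\neq0$.
\end{lem}

\begin{proof}
By iteration, it is enough to treat $N=2$. Apply Lemma \ref{lem-cable} with $m=k=n$, so that $\gamma_n=c_{n,n}$ and $\delta^n$ is the full twist. By the trace property and \eqref{eq-nat},
\[\tau_n(\delta^ne)=\tau_{2n}\big((e\ot1)c_{n,n}(e\ot1)\big)=\tau_{2n}\big((e\ot e)c_{n,n}(e\ot e)\big).\]
The left hand side is a non-zero multiple of $\tau_n(e)$, because $\delta^n$ is central and invertible. So $\tau_{2n}$ is a non-zero trace on $(e\ot e)A_{2n}(e\ot e)$, which is a product of matrix algebras.
\end{proof}

\begin{prop}\label{prop-span}
Every transverse Markov trace on $(A_n)_{n\geq1}$ is a linear combination of the $\tau^J$, with $J$ admissible.
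\end{prop}

\begin{proof}
We omit the index of $\tau$ when evaluating it on a minimal idempotent. Call a set $\cS$ of admissible subsets \emph{closed} if it contains, with any $J$, all the admissible $J'$ such that $V_{J'}\subsetneq V_J$. Say that $\tau$ is \emph{carried} by $\cS$ if $\tau(e)=0$ for each minimal idempotent $e$ such that $e|_J=0$ for all $J\in\cS$. Since $V_I=V$, every trace is carried by the set of all admissible subsets. We prove by induction on the size of a closed set $\cS$ that a trace carried by $\cS$ is a combination of the $\tau^J$, $J\in\cS$. If $\cS$ is empty, the trace is zero.

Let $\tau$ be carried by $\cS\neq\emptyset$. Choose $J\in\cS$ with $\dim V_J$ maximal, so that $\cS'=\cS\setminus\{J\}$ is closed. Let $\Sigma$ be the set of minimal idempotents $e$, in all the algebras $A_n$, such that $e|_J\neq0$ and $e|_{J'}=0$ for all $J'\in\cS'$. By Lemma \ref{lem-nonzero} we can set
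\[\kappa(e)=\tau(e)/\tau^J(e)\qquad\text{for }e\in\Sigma.\]
It suffices to show that $\kappa$ is equal to a constant $\kappa_0$, for then $\tau-\kappa_0\tau^J$ is carried by $\cS'$.

A descendant $f$ of an element of $\Sigma$ satisfies $f|_{J'}=0$ for all $J'\in\cS'$. Therefore
\begin{equation}\label{eq-alternative}
\text{either }f\in\Sigma,\qquad\text{or }f|_J=0\text{ and }\tau(f)=\tau^J(f)=0.
\end{equation}
Call $e\in\Sigma$ \emph{deep} if all its descendants, including itself, are $J$-destabilizable.

$\bullet$ Step 1: if $e$ is deep and $f\in\Sigma$ is a descendant of $e$, then $\kappa(f)=\kappa(e)$.

Up to conjugation, one passes from $e\in A_n$ to $f$ through a decreasing chain of minimal idempotents of $A_n,A_{n+1},\dots$. They all lie in $\Sigma$ and are deep. So we may assume that $f\in A_{n+1}$ and $f\leq e$. By \eqref{eq-destab}, we can write
\[f=\sum_iex_ig_ny_ie+z,\qquad\text{with }x_i,y_i\in A_n,\ z\in eA_{n+1}e\text{ and }z|_J=0.\]
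The element $z$ lies in a sum of blocks whose minimal idempotents fall in the second case of \eqref{eq-alternative}. So both traces vanish on $z$. Moreover $\sum_iex_iy_ie=\xi e$ for some $\xi\in\K$. Hence $\tau(f)=\xi\tau(e)$ and $\tau^J(f)=\xi\tau^J(e)$.

$\bullet$ Step 2: $\kappa$ takes a single value $\kappa_0$ on deep idempotents.

Let $e$ and $e'$ be deep. As $(e\ot e')|_J=e|_J\ot e'|_J$ is non-zero, there is a minimal idempotent $f\leq e\ot e'$ with $f|_J\neq0$. It is a descendant of $e$, and also of $e'$ by \eqref{eq-nat}. It lies in $\Sigma$, and Step 1 gives $\kappa(e)=\kappa(f)=\kappa(e')$.

$\bullet$ Step 3: $\kappa=\kappa_0$ on the whole of $\Sigma$.

Suppose that $\tau'=\tau-\kappa_0\tau^J$ does not vanish on some $e\in\Sigma$. By Lemma \ref{lem-double} there are, for arbitrarily large $N$, minimal idempotents $f\leq e^{\ot N}$ with $\tau'(f)\neq0$. They lie in $\Sigma$ by \eqref{eq-alternative}. Since $\cS$ is closed, Proposition \ref{prop-key} applies to $e$ and shows that $f$ is deep for $N$ large. This contradicts Step 2.
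\end{proof}

\begin{thm}\label{thm-main}
Let $\K$ be a field of characteristic zero.
\begin{enumerate}
\item If $q$ is transcendental over $\Q$, the $\tau^J$, for $J$ in a set of representatives of the equivalence classes of admissible subsets, form a basis of the space of transverse Markov traces on $(E_n)_{n\geq1}$.
\item If $q$ is not a root of unity, the $\tau^J$, for $J$ admissible, form a basis of the space of transverse Markov traces on $(Z_n)_{n\geq1}$.
\end{enumerate}
\end{thm}

\begin{proof}
The $\tau^J$ are non-zero and multiplicative for the tensor product. By Dedekind's lemma on characters, those which are distinct are linearly independent.

$\bullet$ Proof of (2). In view of Proposition \ref{prop-span}, it remains to separate $\tau^J$ and $\tau^{J'}$ when $J$ is admissible and some $j\in J$ is not in $J'$. Let $d=\dim V_J$ and let $\nu$ be the weight of $\Lambda^d\bV_J$. Then $V_J(\nu)$ occurs in $V_J^{\ot d}$, so there is an idempotent $e\in Z_d$ with image $V(\nu)$, and $e|_J\neq0$. As $J$ is admissible, $[\fl_J,\fl_J]$ acts faithfully on $\bV_J$. So $\alpha_j$ occurs in $\lambda-\omega$ for some weight $\omega$ of $V_J$, and hence in $d\lambda-\nu$. By Lemmas \ref{lem-face} and \ref{lem-nonzero}, $\tau^{J'}(e)=0\neq\tau^J(e)$.

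$\bullet$ Proof of (1). The space of transverse Markov traces is the dual of the quotient $M$ of $\bigoplus_nE_n$ by the trace and stabilization relations. The assertion is that the linear map from $M$ to a power of $\K$ given by the $\tau^J$ is bijective. The space $M$ and this map are obtained by extension of scalars from $\Q(q^{1/D})$. So we may assume that $\K=\C((h))$, and Proposition \ref{prop-span} applies. It remains to show, for $J$ and $J'$ admissible, that $\tau^J=\tau^{J'}$ on braids if and only if $J$ and $J'$ are equivalent.

An equivalence identifies the subalgebras of $U_q(\fg)$ generated by the root vectors indexed by $J$ and by $J'$, as well as their modules $V_J$ and $V_{J'}$. It preserves the scalar products of the weights of these modules. By \eqref{eq-R} it identifies $g|_J$ with $g|_{J'}$. It also preserves twists and quantum traces, so $\tau^J=\tau^{J'}$ on braids.

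Conversely, assume that $\tau^J=\tau^{J'}$ on braids, and set $W=\bV_J$ and $W'=\bV_{J'}$. By Lemma \ref{lem-nonzero} and Section \ref{subsec-lift}, the $\bE_n$-modules $W^{\ot n}$ and $W'^{\ot n}$ have the same simple constituents for all $n$. Looking at antisymmetrizers, we see that $W$ and $W'$ have the same dimension $d$. Form a ring $\cO$ as in the proof of Proposition \ref{prop-classical}, now from the generic element $\mu$ of $\Hom(W,W')$ and the relations $\mu^{\ot n}u|_J=u|_{J'}\mu^{\ot n}$, for $u\in\bE_n$. As in \eqref{eq-commutant}, the dual of $\cO_n$ is $\Hom_{\bE_n}(W^{\ot n},W'^{\ot n})$. For $n=rd$, some common constituent is not killed by $\eps^{\ot r}$, so this space contains an element $z$ with $\eps^{\ot r}z\neq0$. By \eqref{eq-det}, ${\det}^r\neq0$ in $\cO$.

Thus $\det$ is not nilpotent, and there is an isomorphism $\mu_0:W\to W'$ such that $\mu_0\ot\mu_0$ intertwines the actions of $\Omega$. In $\End(W)\ot\End(W)$, the tensor $\Omega$ is the sum of a scalar and of the Casimir tensor of $[\fl_J,\fl_J]\subset\mathfrak{sl}(W)$. The latter determines this subalgebra and its invariant form. Hence $\mu_0$ induces an isometric isomorphism $[\fl_J,\fl_J]\to[\fl_{J'},\fl_{J'}]$ matching $W$ with $W'$. After composition with an inner automorphism, it respects the standard Borel and Cartan subalgebras, and it gives an equivalence between $J$ and $J'$.
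\end{proof}

\subsubsection{Consequences}

\begin{cor}
In both cases of Theorem \ref{thm-main}, the following holds.
\begin{enumerate}
\item The value of a transverse Markov trace on a braid is determined by the self-linking number and the invariants $RT_J$ of its closure.
\item The classical Markov traces with parameter $a$ are spanned by the families $(a^n\tau_n^J)_{n\geq1}$ such that $\theta_J^2=a^2$.
\item Every classical Markov trace with parameter $\theta_I$ is a multiple of the quantum trace.
\end{enumerate}
\end{cor}

\begin{proof}
The first point is clear. A combination $\sum_Jx_J\tau^J$ of the basis elements satisfies \eqref{eq-negative} if and only if $\sum_Jx_J(\theta_J^{-2}-a^{-2})\tau^J=0$, which gives the second one. If $J\neq I$, the highest root of $\fg$ is not a root of $\fl_J$, so $(\lambda,\rho_J)<(\lambda,\rho_I)$ and $\theta_J^2\neq\theta_I^2$.
\end{proof}

\begin{example}
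For $\mathfrak{sl}_2$, whatever $V$ is, the space has dimension two. For the vector representation of $\mathfrak{so}_{2m+1}$ or $\mathfrak{sp}_{2m}$, we find a specialization of the Kauffman polynomial and the $\mathfrak{sl}_N$ specializations of the HOMFLY--PT polynomial for $1\leq N\leq m$, in agreement with \cite{PTW}. For the adjoint representation of $E_8$ there are eleven admissible subsets, and only the two of type $A_6$ are equivalent. The ten traces on braids come from the vector representations of $\mathfrak{sl}_N$ for $1\leq N\leq8$, from that of $\mathfrak{so}_{14}$, and from $E_8$ itself.
\end{example}

\subsection{Transverse Markov traces on Links--Gould algebras}

Let $\K$ be algebraically closed of characteristic zero, with $t_0,t_1\in\K$ algebraically independent. Let now $V=V(0,\alpha)$ be the generic four-dimensional module over $U_q(\mathfrak{sl}(2|1))$, and let $LG_n$ be the centralizer algebra of $V^{\ot n}$. The braiding is rescaled to an operator $g$ with eigenvalues $t_0,-1,t_1$. We use the following facts from \cite{MW1}.

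\begin{itemize}
\item The Links--Gould polynomial is given by linear forms on the algebras $LG_n$. It equals $1$ on the unknot and $0$ on split links.
\item When all the modules involved are typical, $V(k,x)\ot V(0,y)$ is the direct sum of $V(k,x+y)$, $V(k+1,x+y)$, $V(k,x+y+1)$ and, if $k\geq1$, $V(k-1,x+y+1)$.
\item The defining algebra $\cA_n$ of Marin and Wagner is the quotient of $\K B_n$ by the cubic relation, one relation on three strands and one on four strands. It surjects onto $LG_n$. This map is bijective for $n\leq5$, and it is conjectured in \cite{MW1} to be always so.
\item For $n\geq2$, we have (see also \cite[Theorem 1.3]{GHK})
\begin{equation}\label{eq-LGspan}
\cA_{n+1}=\cA_n+\cA_ng_n\cA_n+\cA_ng_n^{-1}\cA_n+\cA_{n-1}\,g_n^{-1}g_{n-1}g_n^{-1}.
\end{equation}
\end{itemize}

The simple summands of $V^{\ot n}$ are thus the modules $V(k,n\alpha+l)$ with $k,l\geq0$ and $j=n-1-k-l\geq0$. We denote them by $[j,k,l]$, so that
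\begin{equation}\label{eq-LGfusion}
[j,k,l]\ot V=[j+1,k,l]\oplus[j,k+1,l]\oplus[j,k,l+1]\oplus[j+1,k-1,l+1],
\end{equation}
the last term being absent if $k=0$. The operator $g$ acts on $[1,0,0]$, $[0,1,0]$ and $[0,0,1]$ by $t_0$, $-1$ and $t_1$ respectively.

Let $p\in\cA_3$ be an idempotent with image $Y=[1,0,1]=V(0,3\alpha+1)$. For $n\geq3$, let $\cI_n$ be the two-sided ideal of $\cA_n$ generated by $p$. Since $V^*\cong V(0,-\alpha-1)$, we have $Y\ot V^*\cong V^{\ot2}$. Lemma \ref{lem-dual}, with $X=V^{\ot3}$, gives
\begin{equation}\label{eq-LGdual}
p\cA_4=p\cA_3\,g_3\,\cA_3 .
\end{equation}
In the next two lemmas, $\tau$ is a transverse Markov trace on $(\cA_n)_{n\geq1}$.

\begin{lem}\label{lem-LG1}
If $\tau_3(p)=0$, then $\tau_n(\cI_n)=0$ for all $n\geq3$.
\end{lem}

\begin{proof}
This holds for $n=3$, as $\cI_3$ is a matrix algebra, and for $n=4$ by \eqref{eq-LGdual}. Assume that it holds for some $n\geq4$. Then $\tau_{n+1}$ vanishes on $\cI_ng_n\cA_n$. We first show that
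\begin{equation}\label{eq-LGpowers}
\tau_{n+1}(ug_n^k)=0\qquad\text{for }u\in\cI_n\text{ and }k\in\Z.
\end{equation}
By the cubic relation, only $k=0$ and $k=-1$ need a proof. Let $p'$ be the conjugate of $p$ placed on the strands $n-2,n-1,n$. We may assume that $u=xp'y$, where $x$ and $y$ are braids. By \eqref{eq-LGdual},
\begin{equation}\label{eq-pprime}
p'=\sum_mx_mg_ny_m\quad\text{in }\cA_{n+1},
\end{equation}
where $x_m\in\cI_n$, and $x_m,y_m$ are polynomials in $g_{n-2}$ and $g_{n-1}$. This settles the case $k=0$.

For $1\leq i\leq n$, set $b_i=(g_n\cdots g_{i+1})g_i^{-1}(g_n\cdots g_{i+1})^{-1}$. For $\beta\in B_n$, the closure of $\beta b_i$ is the negative stabilization of $\widehat\beta$ along the component through the $i$th endpoint. Up to transverse isotopy, it depends only on the transverse link $\widehat\beta$ and on this component; see \cite[Theorem 2.1]{Ore} for a proof using only conjugations and positive stabilizations. Expanding $p'$ into braids, we obtain
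\[\tau_{n+1}(xp'y\,g_n^{-1})=\tau_{n+1}(yx\,p'b_i)\]
for an index $i$ depending only on $y$. So it suffices to see that $p'b_i\in\cI_ng_n\cA_n$. If $i\geq n-2$, this is \eqref{eq-LGdual} on the last four strands. If $i\leq n-3$, then $b_i$ commutes with $g_{n-2}$ and $g_{n-1}$, and $g_n^{-1}b_ig_n\in\cA_n$. By \eqref{eq-pprime},
\[p'b_i=b_ip'=\sum_mx_m\,g_n\,(g_n^{-1}b_ig_n)\,y_m\in\cI_ng_n\cA_n.\]
This proves \eqref{eq-LGpowers}.

We now have to show that $\tau_{n+1}(pv)=0$ for all $v\in\cA_{n+1}$. For $v$ in one of the first three terms of \eqref{eq-LGspan}, this follows from \eqref{eq-LGpowers} and the trace property. If $v=v'g_n^{-1}g_{n-1}g_n^{-1}$ with $v'\in\cA_{n-1}$, then $pv'$ commutes with $g_n$, so $\tau_{n+1}(pv)=\tau_{n+1}(pv'g_{n-1}g_n^{-2})=0$.
\end{proof}

For $i=0,1$, let $e_i\in\cA_2$ be the spectral projection of $g_1$ for the eigenvalue $t_i$. Let $\cJ_n^i$ be the ideal of $\cA_n$ that it generates, with $\cJ_1^i=0$. We set
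\[H_n^0=\cA_n/\cJ_n^1\qquad\text{and}\qquad H_n^1=\cA_n/\cJ_n^0 .\]
Thus $H_n^i$ is a quotient of the generic Hecke algebra with relation $(g-t_i)(g+1)=0$. In particular it is a product of matrix algebras.

\begin{lem}\label{lem-LG2}
If $\tau_3(p)=0$, then $\tau$ is the sum of a transverse Markov trace on $(H_n^0)_{n\geq1}$ and of one on $(H_n^1)_{n\geq1}$.
\end{lem}

\begin{proof}
By \eqref{eq-LGfusion}, the indices $j$ and $l$ never decrease under tensor product with $V$. So every summand of $[1,0,0]\ot[0,0,1]$ has $j,l\geq1$, and therefore occurs in $Y\ot V$. This means that $e_0\ot e_1\in\cI_4$.

Let $n\geq2$, and let $e$ and $e'$ be the spectral projections of $g_{n-1}$ and $g_{n+1}$ for the eigenvalue $t_0$. For $u\in e\cJ_n^1e$, Lemma \ref{lem-cable} with $m=k=2$ gives
\[t_0^2\,\tau_n(u)=\tau_{n+2}(u\gamma_2)=\tau_{n+2}(u\gamma_2e)=\tau_{n+2}(ue'\gamma_2).\]
Now $ue'$ lies in the ideal generated by $e_1e'$, which is a conjugate of $e_0\ot e_1$. By Lemma \ref{lem-LG1}, we get $\tau_n(u)=0$.

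So $\tau_n$ induces a trace on $eH_n^0e$. It extends uniquely to a trace $\tau_n'$ on the ideal of $H_n^0$ generated by $e$, which is the image of $\cJ_n^0$. The forms $\tau_n$ and $\tau_n'$ agree on $\cJ_n^0$, since both send $xey$ to $\tau_n(eyxe)$.

This ideal of $H_n^0$ has a complement spanned by the central idempotent $z_n$ of the character $g_i\mapsto-1$. The element $z_ng_n+z_{n+1}$ lies in the corresponding ideal of $H_{n+1}^0$. We extend $\tau'$ by setting $\tau_1'(1)=0$ and, recursively,
\[\tau'_{n+1}(z_{n+1})=\tau'_{n+1}(z_ng_n+z_{n+1})-\tau_n'(z_n).\]
The stabilization property holds for $z_n$ by construction, and on $\cJ_n^0$ because it holds for $\tau$. So $\tau'$ is a transverse Markov trace on $(H_n^0)_{n\geq1}$, and $\tau-\tau'$ vanishes on the ideals $\cJ_n^0$.
\end{proof}

\begin{thm}
On each of the towers $(\cA_n)_{n\geq1}$ and $(LG_n)_{n\geq1}$, the functions
\[LG,\qquad t_0^{\slk/2}\Delta(t_0),\qquad t_1^{\slk/2}\Delta(t_1),\qquad t_0^{\slk},\qquad t_1^{\slk},\qquad(-1)^{\slk}\]
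form a basis of the space of transverse Markov traces.
\end{thm}

\begin{proof}
Existence: by \eqref{eq-LGfusion}, the simple $LG_n$-modules labeled by $[j,k,0]$ are those killed by $e_1$. They are modules over the Hecke algebra with parameter $t_0$, and their branching graph is Pascal's triangle. A partition of $n\geq3$ is determined by the partitions of $n-1$ that it contains, so by induction they are exactly the hook representations. The same holds for the labels $[0,k,l]$ and the parameter $t_1$. The functions $t_i^{\slk}$ and $(-1)^{\slk}$ come from the one-dimensional hooks, and $t_i^{\slk/2}\Delta(t_i)$ is a combination of hook characters \cite[Section 7]{Jon}. So all six functions are transverse Markov traces on $(LG_n)_{n\geq1}$.

Independence: a negative stabilization multiplies them by $1$, $t_0^{-1}$, $t_1^{-1}$, $t_0^{-2}$, $t_1^{-2}$ and $1$ respectively. The first and the last are not proportional, since only the first vanishes on split links.

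Upper bound: we work on $(\cA_n)_{n\geq1}$. By \cite[Theorem 3.1 and Proposition 3.6]{PTW}, the Hecke algebras carry a multiplicative transverse Markov trace $T$ with values in $x\K[x]$, such that $T_n(1)=x^n$, and each $\K$-valued one is $\phi\circ T$ for a linear form $\phi$. On the elements of the standard basis other than $1$, the polynomial $T_n$ has degree less than $n$. So the coefficient of $x^n$ in $T_n$ is the canonical symmetrizing trace, which vanishes on no minimal idempotent. The value of $T_4$ on a minimal idempotent of type $(2,2)$ is therefore a polynomial $F$ of degree $4$.

This idempotent is zero in $H_4^i$, whose simple modules are hooks. Hence, if $\phi\circ T$ factors through $(H_n^i)_{n\geq1}$, then $\phi$ vanishes on $F\,\K[x]$, which has codimension three in $x\K[x]$. So each of the two towers $(H_n^i)_{n\geq1}$ carries at most three independent transverse Markov traces, and they have $(-1)^{\slk}$ in common. By Lemma \ref{lem-LG2}, the traces with $\tau_3(p)=0$ form a space of dimension at most five. The whole space has dimension at most six.
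\end{proof}

\begin{thebibliography}{MW2}

\bibitem[BF]{BF} P. Bellingeri and L. Funar, \emph{Polynomial invariants of links satisfying cubic skein relations}, Asian J. Math. 8 (2004).

\bibitem[Ben]{Ben} D. Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque 107--108 (1983).

\bibitem[BW]{BW} J. Birman and H. Wenzl, \emph{Braids, link polynomials and a new algebra}, Trans. Amer. Math. Soc. 313 (1989).

\bibitem[CP]{CP} V. Chari and A. Pressley, \emph{A guide to quantum groups}, Cambridge University Press, 1994.

\bibitem[FRT]{FRT} L. Faddeev, N. Reshetikhin and L. Takhtajan, \emph{Quantization of Lie groups and Lie algebras}, Leningrad Math. J. 1 (1990).

\bibitem[Fau]{Fau} J. Faulkner, \emph{On the geometry of inner ideals}, J. Algebra 26 (1973).

\bibitem[FT]{FT} D. Fuchs and S. Tabachnikov, \emph{Invariants of Legendrian and transverse knots in the standard contact space}, Topology 36 (1997).

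\bibitem[GHK+]{GHK} S. Garoufalidis, M. Harper, R. Kashaev, B.-M. Kohli, J. Song and G. Tahar, \emph{Skein theory for the Links--Gould polynomial}, arXiv:2505.19251.

\bibitem[Jan]{Jan} J. C. Jantzen, \emph{Lectures on quantum groups}, Graduate Studies in Mathematics 6, Amer. Math. Soc., 1996.

\bibitem[Jon]{Jon} V. F. R. Jones, \emph{Hecke algebra representations of braid groups and link polynomials}, Ann. of Math. 126 (1987).

\bibitem[LT]{LT} C. Lecouvey and P. Tarrago, \emph{Central measures on multiplicative graphs, representations of Lie algebras and weight polytopes}, arXiv:1609.00138.

\bibitem[LZ]{LZ} G. Lehrer and R. Zhang, \emph{Strongly multiplicity free modules for Lie algebras and quantum groups}, J. Algebra 306 (2006).

\bibitem[MW1]{MW1} I. Marin and E. Wagner, \emph{A cubic defining algebra for the Links--Gould polynomial}, Adv. Math. 248 (2013).

\bibitem[MW2]{MW2} I. Marin and E. Wagner, \emph{Markov traces on the Birman--Wenzl--Murakami algebras}, arXiv:1403.4021.

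\bibitem[Mur]{Mur} J. Murakami, \emph{The Kauffman polynomial of links and representation theory}, Osaka J. Math. 24 (1987).

\bibitem[Ore]{Ore} S. Orevkov, \emph{Cubic Hecke algebras and invariants of transversal links}, arXiv:1307.5862.

\bibitem[OS]{OS} S. Orevkov and V. Shevchishin, \emph{Markov theorem for transversal links}, J. Knot Theory Ramifications 12 (2003).

\bibitem[PTW]{PTW} L. Poulain d'Andecy, A.-L. Thiel and E. Wagner, \emph{Inductive basis on Birman--Murakami--Wenzl algebras and (transverse) Markov traces}, arXiv:1711.08670.

\bibitem[Ren]{Ren} L. Renner, \emph{Linear algebraic monoids}, Encyclopaedia of Mathematical Sciences 134, Springer, 2005.

\bibitem[RT]{RT} N. Reshetikhin and V. Turaev, \emph{Ribbon graphs and their invariants derived from quantum groups}, Comm. Math. Phys. 127 (1990).

\bibitem[Tur]{Tur} V. Turaev, \emph{The Yang--Baxter equation and invariants of links}, Invent. Math. 92 (1988).

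\bibitem[Vin]{Vin} E. Vinberg, \emph{On certain commutative subalgebras of a universal enveloping algebra}, Math. USSR Izv. 36 (1991).

\bibitem[Wri]{Wri} N. Wrinkle, \emph{The Markov theorem for transverse knots}, arXiv:math/0202055.

\end{thebibliography}

\end{document}
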